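\documentclass[11pt]{amsart}

\usepackage{amsmath, amssymb, amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem{introtheorem}{Theorem}

\theoremstyle{definition}
\newtheorem{remark}[subsection]{Remark}

\newcommand{\g}{\mathfrak g}
\newcommand{\af}{\hat{\mathfrak g}}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\V}{\mathbb V}
\newcommand{\B}{\mathbb B}
\newcommand{\ot}{\otimes}
\DeclareMathOperator{\Hom}{Hom}

\title[The Sugawara operator and Weyl filtrations]
{On the Sugawara operator and Weyl filtrations of chiral differential operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

This note gives a short proof of a theorem of M.~Zhu,
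which was conjectured in [Z1] and proved in [Z2].

Let $G$ be a simply connected simple complex algebraic group,
with Lie algebra $\g$ and dual Coxeter number $h^\vee$.
For $k \in \C$, let $\V$ be the vertex algebra of chiral differential operators
on $G$ at level $k$, denoted $U\mathcal A_{\g,k}$ in [Z1, Z2].
By [AG] and [GMS2], the affine Lie algebra $\af$ acts on $\V$ in two commuting ways,
at the levels $k$ and $\bar k = -2h^\vee - k$.

For a dominant integral weight $\lambda \in P^+$,
write $V_\lambda$ for the simple $\g$-module of highest weight $\lambda$
and $V_{\lambda,k}$ for the Weyl module of level $k$ induced from it.
Its contragredient $V_{\lambda,k}^c$ is taken with respect to the anti-involution
$\sigma$ of $U(\af)$ which sends $x(n)$ to $-x(-n)$ and fixes the central element.
Fix any enumeration $P^+ = \{\nu_1, \nu_2, \dots\}$ along which
the Casimir values $\langle \nu_i, \nu_i + 2\rho \rangle$ do not decrease.

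\begin{introtheorem} \label{maintheorem}
Suppose that $k \in \Q$ and $k > -h^\vee$,
or more generally that $k + h^\vee \notin \Q_{\leq 0}$.
Then $\V$ has filtrations by $\af_k \oplus \af_{\bar k}$-submodules
$$0 = \Sigma^0 \subset \Sigma^1 \subset \cdots, \qquad
\V = \Xi_0 \supset \Xi_1 \supset \cdots,$$
such that $\bigcup_i \Sigma^i = \V$, $\bigcap_i \Xi_i = 0$ and
$$\Sigma^i / \Sigma^{i-1} \cong V_{\nu_i,k} \ot V_{\nu_i,\bar k}^c, \qquad
\Xi_{i-1} / \Xi_i \cong V_{\nu_i,k}^c \ot V_{\nu_i,\bar k}.$$
\end{introtheorem}

For rational $k$, the only earlier proof known to us is Zhu's.
It tensors $\V$ with the semi-regular module and identifies the result
with the matrix coefficients of the Kazhdan--Lusztig category at level $\bar k$.
That space is filtered by means of tilting modules,
and the filtration is carried back by the Arkhipov--Soergel equivalence.
A non-degenerate invariant form on $\V$ then gives the decreasing filtration.

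We use none of these tools. Instead we stay at level $k$ and combine two observations.
First, $\V$ is free over $U(\af_{<0})$, and its space of generators
$\V / \af_{<0}\V$ is the ring of functions on $G[[t]]$.
Taylor expansion along $G$ identifies this space with
$\bigoplus_\lambda V_\lambda \ot V_{\lambda,\bar k}^c$.
Second, the generators can be lifted to generalized eigenvectors
of the level $k$ Sugawara operator $L_0$, which commutes with $\af_{\bar k}$.
Adjoining the lifts in the order $\nu_1, \nu_2, \dots$ gives the $\Sigma^i$.
The same argument for the dual of $\V$ gives the $\Xi_i$.

Both observations have precedents.
The link between freeness over $U(\af_{<0})$ and Weyl filtrations
for a single action is in [S, Remarks 2.4].
Arakawa uses it, together with cofreeness, for the Drinfeld--Sokolov reductions of $\V$
[Ar, Propositions 6.4, 6.5].
The idea of choosing a filtration canonically for one action,
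so that a commuting action preserves it, is familiar from the Donkin--Koppinen filtration
of the coordinate ring of a reductive group [J, II.4.20].
Generalized eigenspaces of $L_0$ and the ordering by Casimir values
are used in [KL] and [Z2].
The two lemmas of Section 2 are known
(compare [Z2, Remark 3.5] and the introduction of [Z1]), and we include their proofs.
An action of $\af_{\bar k}$ on the functions on $G[[t]]$ appears in [Z1, Lemma 3.29].
Our contribution is to show that these elementary facts suffice for the theorem.

Section 2 recalls the structure of $\V$ and the Taylor expansion on $G[[t]]$.
Section 3 constructs a filtration on bimodules which are free over $U(\af_{<0})$.
Section 4 applies it to $\V$ and to its dual.

\section{The vertex algebra $\V$ and functions on $G[[t]]$}

Let $\af = \g[t,t^{-1}] \oplus \C \underline c$, with $x(n) = x \ot t^n$ and
$$[x(m), y(n)] = [x,y](m+n) + m \delta_{m+n,0} (x,y) \underline c,$$
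where $(\, ,)$ is the Killing form divided by $2h^\vee$.
Let $\af_{<0}$ and $\af_{>0}$ be the spans of the $x(n)$ with $n<0$ and $n>0$ respectively.
We give $x(n)$ the degree $-n$, and put $N = U(\af_{<0}) = \bigoplus_{n \geq 0} N_n$.
All graded modules below live in degrees $0, 1, 2, \dots$.

By a \emph{bimodule} we mean a graded $\af_k \oplus \af_{\bar k}$-module.
The symbols $x(n)$, $\g$, $\af_{<0}$, $\af_{>0}$, $N$ refer to the action of level $k$.
For the action of level $\bar k$ we write $\bar x(n)$ and $\bar N$.

A graded $\g$-module $M$ is \emph{of finite type}
if each $M_n$ is a direct sum of modules $V_\lambda$ with finite multiplicities.
In that case let $M^c$ be the space of $\g$-finite vectors in $\bigoplus_n M_n^*$.
It is the direct sum of the duals of the isotypic components of the $M_n$,
so $M \mapsto M^c$ is exact and $M^{cc} = M$.
Operators $x(n)$, $\bar x(n)$ on $M$ give operators $x(-n)$, $\bar x(-n)$ on $M^c$
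by the rule $(uf)(m) = f(\sigma(u) m)$.
In particular the dual of a bimodule of finite type is another one.

Let $A = \mathcal O(G)$. By the Peter--Weyl theorem,
\begin{equation} \label{pw}
A \cong \bigoplus_{\lambda \in P^+} V_\lambda^* \ot V_\lambda \cong A^c
\end{equation}
as $\g \oplus \g$-modules. Hence, for any finite dimensional $\g$-module $F$,
\begin{equation} \label{mult}
\dim \Hom_\g (V_\lambda, F \ot A) = \dim V_\lambda \cdot \dim F.
\end{equation}
Let $\B = \mathcal O(G[[t]])$, graded by rescaling $t$, so that $\B_0 = A$.

We take the following facts from the construction of $\V$;
see [AG], [GMS1], [GMS2] and [Z1, Proposition 3.16]. They hold for every $k$.
\begin{enumerate}
\item[(a)]
With its conformal grading, $\V$ is a bimodule containing $\B$ as a graded subspace.
For $n \geq 0$, the operators $x(n)$ and $\bar x(n)$ preserve $\B$.
They act on it by the left and right invariant vector fields obtained by differentiating
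$g \mapsto b(\,\cdot\, g)$ and $g \mapsto b(g^{-1} \,\cdot\,)$ respectively.
\item[(b)]
The action map $N \ot \B \to \V$ is bijective.
\item[(c)]
The vertex algebra $\V$ is generated by $\V_0 = A$ and $\V_1$,
and $\B$ is a vertex subalgebra.
The $\bar x(n)$ are the modes of a vector $\bar x \in \V_1$.
The map $v \mapsto v_{(0)}|_A$ identifies $\V_1 / \B_1$,
on which $a \in A$ acts by $a_{(-1)}$, with the $A$-module of vector fields on $G$.
\end{enumerate}

\begin{lemma} \label{taylor}
For each of the two actions in {\rm (a)} and each $n \geq 0$, the map
$$\B_n \to \Hom_\C (N_n, A), \qquad b \mapsto (u \mapsto \sigma(u) b),$$
is bijective. Consequently $\B$ is of finite type, $\B^{\af_{>0}} = A$,
and $A^c$ freely generates $\B^c$ both over $N$ and over $\bar N$.
\end{lemma}

\begin{proof}
Let $K$ be the pro-unipotent kernel of $G[[t]] \to G$.
The factorization $G[[t]] = G \cdot K$ gives $\B_n = A \ot \mathcal O(K)_n$,
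and the $x(m)$ with $m>0$ act on $\mathcal O(K)$ alone.
So it suffices to treat the analogous map $\mathcal O(K)_n \to N_n^*$.
If $f$ is in its kernel, then $(\sigma(u) f)(1) = 0$ for all $u \in N$,
since this is automatic for $u \in N_m$ with $m \neq n$.
Thus the Taylor series of $f$ at $1$ vanishes, and $f = 0$.
In exponential coordinates, $\mathcal O(K)$ is a polynomial ring
with $\dim \g$ generators in each positive degree.
Hence $\dim \mathcal O(K)_n = \dim N_n$ by the PBW theorem, and the map is bijective.
For the other action use $G[[t]] = K \cdot G$.

These bijections are $\g$-linear, where $\g$ acts on $N_n$
by the adjoint action in the first case and trivially in the second.
So $\B$ is of finite type by \eqref{mult}.
Injectivity shows that $\B_n$ has no nonzero $\af_{>0}$-invariants for $n>0$.
The dual bijections are the action maps
$N_n \ot A^c \to \B^c_n$ and $\bar N_n \ot A^c \to \B^c_n$.
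\end{proof}

By Lemma \ref{taylor}, the degree $n$ parts of $N \ot \B$ and $\bar N \ot \B$
are both $\g$-modules of the form $F \ot A$, with the same finite value of $\dim F$.
By \eqref{mult}, they have the same finite multiplicities.
In particular $\V$ is of finite type.

The next lemma, and with it (c), is needed only for the decreasing filtration.

\begin{lemma} \label{symmetry}
The action map $\bar N \ot \B \to \V$ is bijective.
\end{lemma}

\begin{proof}
The map is graded and $\g$-linear,
so by the count of multiplicities it suffices to prove that its image $W$ is $\V$.
By (a) and the PBW theorem, $W$ is stable under all $\bar x(n)$.
It is also stable under the modes of every $b \in \B$.
This follows by induction on the length of a monomial in $\bar N$ from
$$[\bar x(n), b_{(m)}] = \sum_{j \geq 0} \binom{n}{j} (\bar x(j) b)_{(n+m-j)},
\qquad \bar x(j) b \in \B.$$
The vectors all of whose modes preserve $W$ form a vertex subalgebra,
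which lies in $W$ because $W$ contains the vacuum.
This subalgebra contains $\B$ and all $a_{(-1)} \bar x$ with $a \in A$, $x \in \g$.
The right invariant vector fields span all vector fields over $A$,
so by (c) it contains $\V_1$ and equals $\V$.
\end{proof}

\section{The Sugawara operator and bimodules free over $N$}

From now on let $\varkappa = k + h^\vee \notin \Q_{\leq 0}$, and put
$h_i = \langle \nu_i, \nu_i + 2\rho \rangle / 2\varkappa$. Then
\begin{equation} \label{order}
h_i - h_j \in \{1, 2, 3, \dots\} \quad \Longrightarrow \quad j < i.
\end{equation}
Indeed the Casimir values are rational,
so the condition on the left makes $\varkappa$ rational, hence positive.

Choose an orthonormal basis $\{\tau_a\}$ of $\g$.
On any bimodule $M$ we have the Sugawara operator
\begin{equation} \label{sugawara}
L_0 = \frac{1}{2\varkappa} \sum_a \tau_a(0)^2
+ \frac{1}{\varkappa} \sum_{n>0} \sum_a \tau_a(-n) \tau_a(n).
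\end{equation}
It preserves degrees, commutes with $\af_{\bar k}$,
and satisfies $[L_0, x(n)] = -n\, x(n)$ (see [K, \S 12.8]).
The space of coinvariants $C(M) = M / \af_{<0} M$
is a graded $\g \oplus \af_{\bar k}$-module.
Let $p: M \to C(M)$ be the projection.

\begin{prop} \label{criterion}
Let $M$ be a bimodule of finite type which is free over $N$.
Write $C(M) = \bigoplus_i V_{\nu_i} \ot X_i$ with graded $\af_{\bar k}$-modules $X_i$.
Then $M$ is the union of sub-bimodules $0 = \Sigma^0 \subset \Sigma^1 \subset \cdots$
with $\Sigma^i / \Sigma^{i-1} \cong V_{\nu_i,k} \ot X_i$.
\end{prop}

\begin{proof}
The operator $L_0$ preserves the isotypic components of each $M_n$,
which are finite dimensional.
So $M$ is the direct sum of the generalized eigenspaces $M[h]$ of $L_0$.
Let $T_i$ be the $V_{\nu_i}$-isotypic component of $M[h_i]$.
It is a graded $\g \oplus \af_{\bar k}$-submodule of $M$.
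The second sum in \eqref{sugawara} takes values in $\ker p$,
so $L_0$ induces the scalar $h_i$ on $V_{\nu_i} \ot X_i$.
Therefore $p(T_i) = V_{\nu_i} \ot X_i$.
Choose a graded subspace $E_i$ such that $T_i = E_i \oplus (T_i \cap \ker p)$.

The graded $N$-map $N \ot \bigoplus_i E_i \to M$ is bijective on coinvariants,
so it is onto by induction on the degree.
It splits because $M$ is free.
Its kernel is thus a graded $N$-module with zero coinvariants, and so vanishes.
Since $N_n E_j \subset M[h_j + n]$, we obtain
\begin{equation} \label{basis}
M = \bigoplus_j N \ot E_j, \qquad M[h] = \bigoplus_{h_j + n = h} N_n \ot E_j.
\end{equation}
Put $\Sigma^i = \bigoplus_{j \leq i} N \ot E_j$. These subspaces exhaust $M$.

By \eqref{order} and \eqref{basis}, $\Sigma^{i-1}$ contains $M[h_i - m]$
for every integer $m>0$.
It also contains $M[h_i] \cap \ker p$,
which is the sum of the terms of $M[h_i]$ with $n>0$.
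As $E_i \cap \Sigma^{i-1} = 0$, this gives
\begin{equation} \label{key}
\af_{>0} T_i \subset \Sigma^{i-1}, \qquad T_i \cap \Sigma^{i-1} = T_i \cap \ker p.
\end{equation}

Assume inductively that $\Sigma^{i-1}$ is a sub-bimodule.
By \eqref{key}, the image of $T_i$ in $M / \Sigma^{i-1}$ is killed by $\af_{>0}$
and is isomorphic to $V_{\nu_i} \ot X_i$ over $\g \oplus \af_{\bar k}$.
The universal property of induction gives a map of bimodules
$$V_{\nu_i,k} \ot X_i \to M / \Sigma^{i-1}.$$
As a map of $N$-modules it is the action map $N \ot E_i \to M / \Sigma^{i-1}$.
By \eqref{basis}, it is injective with image $\Sigma^i / \Sigma^{i-1}$.
Hence $\Sigma^i$ is a sub-bimodule with the stated quotient.
\end{proof}

\section{The two filtrations of $\V$}

It remains to check that Proposition \ref{criterion} applies to $\V$ and $\V^c$,
and to find the modules $X_i$.

\begin{lemma} \label{coinvariants}
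Let $M$ be $\V$ or $\V^c$. Then $M$ is free over $N$, and
$$C(M) \cong \bigoplus_{\lambda \in P^+} V_\lambda \ot V_{\lambda,\bar k}^c$$
as graded $\g \oplus \af_{\bar k}$-modules.
\end{lemma}

\begin{proof}
Put $Y = C(M)^c$. To identify $C(M)$, it suffices to show that
$Y_0 \cong A$ over $\g \oplus \g$ and that $Y_0$ freely generates $Y$ over $\bar N$.
Indeed the $\bar x(n)$ with $n>0$ kill $Y_0$ for degree reasons,
so $Y$ is then induced from $Y_0$.
By \eqref{pw} we get $Y \cong \bigoplus_\lambda V_\lambda^* \ot V_{\lambda,\bar k}$,
and we take duals.

Let $M = \V$. By (b), $M$ is free over $N$
and $p$ restricts to a bijection $\B \to C(M)$.
This bijection commutes with $\g$ and with the $\bar x(n)$ for $n \geq 0$.
Hence $Y \cong \B^c$, compatibly with $\g$ and with the $\bar x(n)$ for $n \leq 0$.
By Lemma \ref{taylor}, $Y$ is freely generated over $\bar N$ by $A^c \cong A$.

Let $M = \V^c$. By Lemma \ref{symmetry} we have $\V = \bar N \ot \B$.
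The $x(n)$ with $n \geq 0$ commute with $\bar N$, so they act on the factor $\B$ alone.
Thus, as an $N$-module, $M$ is a direct sum of shifted copies of $\B^c$,
and it is free by Lemma \ref{taylor}.
Moreover $Y$ is the annihilator of $\af_{<0} \V^c$ in $\V$, so the same lemma gives
$Y = \V^{\af_{>0}} = \bar N \ot \B^{\af_{>0}} = \bar N \ot A$.
\end{proof}

\begin{theorem} \label{increasing}
Let $M$ be $\V$ or $\V^c$. Then $M$ is the union of sub-bimodules
$0 = \Sigma^0(M) \subset \Sigma^1(M) \subset \cdots$ with
$\Sigma^i(M) / \Sigma^{i-1}(M) \cong V_{\nu_i,k} \ot V_{\nu_i,\bar k}^c$.
\end{theorem}

\begin{proof}
Both bimodules are of finite type.
Apply Proposition \ref{criterion}, with $X_i = V_{\nu_i,\bar k}^c$
by Lemma \ref{coinvariants}.
\end{proof}

\begin{remark}
The submodule $\Sigma^i(\V)$ is generated over $\af_k$ by $T_1, \dots, T_i$,
so it does not depend on the choice of the $E_j$.
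If $k \notin \Q$, no difference $h_i - h_j$ is a nonzero integer.
Then \eqref{basis} shows that $T_i = E_i$ and $\af_{>0} T_i = 0$,
so every $N \ot E_i$ is a sub-bimodule.
In this case the filtration splits, and we recover the decomposition of $\V$
at irrational level found in [FS] for $\mathfrak{sl}_2$ and in [Z1] in general.
\end{remark}

\begin{corollary} \label{decreasing}
There are sub-bimodules $\V = \Xi_0 \supset \Xi_1 \supset \cdots$
with $\bigcap_i \Xi_i = 0$ and
$\Xi_{i-1} / \Xi_i \cong V_{\nu_i,k}^c \ot V_{\nu_i,\bar k}$.
\end{corollary}

\begin{proof}
Let $\Xi_i$ be the annihilator of $\Sigma^i(\V^c)$ in $\V = \V^{cc}$.
The intersection of the $\Xi_i$ is zero because the $\Sigma^i(\V^c)$ exhaust $\V^c$.
Since duality is exact,
$$\Xi_{i-1} / \Xi_i \cong \bigl( \Sigma^i(\V^c) / \Sigma^{i-1}(\V^c) \bigr)^c
\cong \bigl( V_{\nu_i,k} \ot V_{\nu_i,\bar k}^c \bigr)^c.$$
The last module is $V_{\nu_i,k}^c \ot V_{\nu_i,\bar k}$,
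as Weyl modules have finite dimensional graded pieces.
\end{proof}

Theorem \ref{increasing} for $M = \V$ and Corollary \ref{decreasing}
together prove Theorem \ref{maintheorem}.

\end{document}
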